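\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\BIM}{\mathsf{BIM}}
\newcommand{\RCA}{\mathsf{RCA}}
\newcommand{\FIM}{\mathsf{FIM}}
\newcommand{\IZF}{\mathsf{IZF}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\FT}{\mathbf{FT}}
\newcommand{\OI}{\mathbf{OI}}
\newcommand{\AlmFT}{\mathbf{AlmFT}}
\newcommand{\AppFT}{\mathbf{AppFT}}
\newcommand{\IRT}{\mathbf{IRT}}
\newcommand{\CRT}{\mathbf{CRT}}
\newcommand{\BI}{\mathbf{BI}_D}
\newcommand{\MP}{\mathbf{MP}}
\newcommand{\CC}{\mathbf{CC}}
\newcommand{\rACA}{\overleftarrow{\mathbf{ACA}}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\lh}{\mathit{length}}

\begin{document}
\title[The transfer of classical reverse mathematics]{The Almost-Fan Theorem, Open Induction, and the transfer of classical reverse mathematics}
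\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We work in Veldman's theory $\BIM$ of Basic Intuitionistic Mathematics. A \textit{bar implication} says that, whenever one decidable set is a bar, so is another. The Fan Theorem, the Almost-Fan Theorem, the intuitionistic Ramsey theorems and Higman's Lemma are examples. We prove that, for bar implications with a closure property shared by all these examples, intuitionistic and classical reverse mathematics coincide: one of them implies another in $\BIM$ if and only if it does so in $\RCA$. Markov's Principle is not needed. Kleene's system for Brouwer's analysis proves the same bar implications as classical bar induction. In intuitionistic set theory, one such principle implies another if and only if it does so, provably in $\mathsf{ZFC}$, in every $\omega$-model. We conclude that the Almost-Fan Theorem, the Approximate-Fan Theorem and Open Induction on Cantor space are equivalent in $\BIM$, which answers a question of Veldman, and that each of the five main classical systems has an intuitionistic counterpart. We end with two limits of the method. They concern strong negations and almost-finite sets.
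\end{abstract}

\maketitle

\section{Introduction}

\subsection{Two kinds of reverse mathematics}
Classical reverse mathematics compares theorems over the theory $\RCA_0$, see \cite{simpson}. W.~Veldman does the same over the intuitionistic theory $\BIM$, see \cite{fan} and \cite{oi}. He replaces a classical existence theorem by a positively formulated contraposition. Weak K\"onig's Lemma, for instance, becomes the Fan Theorem $\FT$. The resulting equivalences often resemble classical ones, but each of them has needed its own intuitionistic proof, and some expected ones were missing.

\subsection{Beyond the Fan Theorem}
In \cite[Section 12]{fan}, Veldman proposes the level above $\FT$ as the next subject for the field. Classically one finds a single system there, $\mathsf{ACA}_0$. Intuitionistically there are several candidates: the \textit{Almost-Fan Theorem}, the \textit{Approximate-Fan Theorem}, and \textit{Open Induction on Cantor space}. By \cite{fan} and \cite{oi}, $\BIM$ proves
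\[\AlmFT\rightarrow\AppFT\rightarrow\OI(2^\omega)\rightarrow\FT,\]
and the last arrow cannot be reversed. Whether the first can be reversed is asked in \cite{fan}. The second is reversed in \cite{oi} only with the help of either Markov's Principle $\MP$, which the intuitionist does not accept, or Ramsey's Theorem for pairs. That paper therefore has two lists of equivalents, one for $\OI(2^\omega)$ and one for $\AppFT$.

\subsection{Bar implications}
A \textit{bar implication} is a sentence
\[\forall\alpha[\forall\gamma\exists n[A(\alpha,\gamma,n)]\rightarrow\forall\delta\exists n[B(\alpha,\delta,n)]]\]
where $A$ and $B$ are quantifier-free. We call it \textit{self-forcing} if it implies the sentence obtained by adding one arbitrary $\mathbf{\Sigma}^0_1$ statement as an alternative to both $A$ and $B$. We shall see that a bar implication is self-forcing as soon as its hypothesis is satisfied by a suitable dense set of computable objects. The notion extends to other sentences, and Open Induction is self-forcing too.

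\subsection{Our aim}
We want to show that, for these principles, the two kinds of reverse mathematics give the same answers. In the following statement, $\BIM_0$ is $\BIM$ with only $\mathbf{\Sigma}^0_1$-induction, $\RCA$ is $\RCA_0$ with full induction, $\CC$ is continuous choice, $\BI$ is induction on decidable bars, and $\FIM$ is Kleene's system for intuitionistic analysis.

\begin{theorem}[Transfer Theorem]\label{T:main}
Let $P$ be a self-forcing bar implication or, more generally, a self-forcing almost negative sentence. Let $Q$ be any bar implication. In each item, the listed conditions are equivalent.
\begin{enumerate}[\upshape(i)]
\item $\BIM_0\vdash P\rightarrow Q$; \ $\RCA_0\vdash P\rightarrow Q$.
\item $\BIM\vdash P\rightarrow Q$; \ $\BIM+\CC+\MP\vdash P\rightarrow Q$; \ $\RCA\vdash P\rightarrow Q$.
\item $\BIM+\BI\vdash P\rightarrow Q$; \ $\FIM+\MP\vdash P\rightarrow Q$; \ $\RCA+\BI\vdash P\rightarrow Q$.
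\item $\IZF\vdash P\rightarrow Q$; \ $\IZF+\mathbf{DC}\vdash P\rightarrow Q$; \ $\mathsf{ZFC}$ proves that every countable $\omega$-model of $\RCA+P$ satisfies $Q$.
\end{enumerate}
\end{theorem}

It follows that $\AlmFT$, $\AppFT$ and $\OI(2^\omega)$ are equivalent, already in $\BIM_0$. The two lists of \cite{oi} thus become one, and Higman's Lemma joins it. We also obtain counterparts of $\mathsf{ATR}_0$ and $\Pi^1_1$-$\mathsf{CA}_0$.

\subsection{Earlier work}
The negative translation turns a classical proof into a proof from $\MP$. R.~Solovay used this for bar induction, see \cite{solovay}, and \cite[Section 12]{oi} builds on his work. J.R.~Moschovakis \cite{calibrating} showed that already the translation of the basic axioms requires a form of double negation shift.

H.~Friedman \cite{friedman} replaced falsehood by a fixed $\mathbf{\Sigma}^0_1$ statement. T.~Coquand and M.~Hofmann \cite{coquandhofmann} let this statement vary, and J.~Avigad \cite{avigad} extended their method to other theories. T.~Nemoto and K.~Sato \cite{nemotosato} used it to measure the consistency strength of fragments of intuitionistic analysis. The forcing relation of Section~\ref{S:forcing} is that of Coquand and Hofmann, combined with the negative translation. Our contribution is the study of the principles that force themselves, the exact correspondences that result, including the one for set theory, and the applications.

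For the passage from intuitionistic to classical provability we use Kleene's realizability in the standard way. F.~Dorais \cite{dorais} used it, following work of J.~Hirst and C.~Mummert, to draw classical consequences from intuitionistic proofs.

\subsection{The contents of the paper}
Section \ref{S:systems} describes the formal systems.

Section \ref{S:forcing} introduces the forcing relation. In Section \ref{S:self} we find self-forcing principles and prove the first three items of Theorem \ref{T:main}.

Section \ref{S:almfan} treats the Almost-Fan Theorem, and Section \ref{S:five} the five classical systems.

Section \ref{S:izf} contains the proof of the fourth item of Theorem \ref{T:main}.

In Section \ref{S:strong} we determine when one strong negation implies another. Equivalent principles turn out to have infinitely many inequivalent strong negations.

In Section \ref{S:limit} we answer a second question from \cite{fan}: the statement that almost-finite sets are not-not-finite is equivalent to a case of bar induction, and it does not follow from $\AlmFT$.

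Section \ref{S:notation} collects the notation.

\section{The formal systems}\label{S:systems}

\subsection{The basic axioms}
$\BIM$ is an intuitionistic theory with variables for numbers and for infinite sequences of numbers, see \cite[Section 2]{fan}. We use its definitional extension with symbols for the primitive recursive functions, $\lambda$-abstraction and a recursor. This is the system $\mathbf{EL}$, see \cite{vafeiadou}. Equality of sequences is defined pointwise. The axioms are quantifier-free defining axioms, the induction scheme, and the choice scheme
\[\forall n\exists m[A(n,m)]\rightarrow\exists\gamma\forall n[A(n,\gamma(n))]\qquad(A\text{ quantifier-free}).\]
In $\BIM_0$, induction is restricted to $\mathbf{\Sigma}^0_1$ formulas.

Throughout, $\T$ is either $\BIM_0$ or $\BIM$, and $\T^c$ is $\T$ with classical logic. The theories $\BIM_0^c$ and $\BIM^c$ are the versions with function variables of $\RCA_0$ and $\RCA$, see \cite[Section 1]{dorais}, and we identify them with these.

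\subsection{Some classes of formulas}
A formula is \textit{positive} if it is built from quantifier-free formulas by $\wedge,\vee,\forall,\exists$. It is \textit{almost negative} if it is built from $\mathbf{\Sigma}^0_1$ formulas by $\wedge,\rightarrow,\forall$. It is $\mathbf{\Pi}^1_1$ if it has the form $\forall\gamma\exists n[A]$ with $A$ quantifier-free.

Every formula built from $\mathbf{\Sigma}^0_1$ formulas by $\wedge$ and $\forall$ is equivalent in $\BIM_0$ to a $\mathbf{\Pi}^1_1$ formula, and we treat it as one. Quantifiers over $2^\omega$ and $[\omega]^\omega$ are read as quantifiers over $\omega^\omega$, by substituting $\lambda n.\min(\gamma(n),1)$ and $\lambda n.\,n+\sum_{i\le n}\gamma(i)$ for $\gamma$.

A bar implication is thus a sentence $\forall\alpha[H(\alpha)\rightarrow C(\alpha)]$ where $H$ and $C$ are $\mathbf{\Pi}^1_1$. If $H$ is only required to be positive, we speak of a \textit{wide} bar implication.

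\subsection{Possible further assumptions}

\subsubsection{The Fan Theorem, $\FT$:}
\[\forall\alpha[Bar_{2^\omega}(D_\alpha)\rightarrow\exists m\forall s\in 2^m\exists n\le m[\overline sn\in D_\alpha]].\]

\subsubsection{Open Induction, $\OI(\mathcal X)$:}
Here $\mathcal X$ is $2^\omega$ or $\omega^\omega$. Let $L(\alpha,\gamma)$ be the $\mathbf{\Pi}^1_1$ formula
\[\forall\delta\in\mathcal X\,\forall n\exists m[(\overline\delta n=\overline\gamma n\wedge\delta(n)<\gamma(n))\rightarrow\alpha(\overline\delta m)\neq0].\]
It says that everything to the left of $\gamma$ belongs to the open set $\mathcal G_\alpha$. This set is \textit{progressive} if $\forall\gamma\in\mathcal X[L(\alpha,\gamma)\rightarrow\gamma\in\mathcal G_\alpha]$. The almost negative sentence $\OI(\mathcal X)$ says that every progressive $\mathcal G_\alpha$ contains $\mathcal X$. Classically, it says that every nonempty closed subset of $\mathcal X$ has a leftmost point.

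\subsubsection{Induction on decidable bars, $\BI$:}
For each formula $E$, the closure of
\[\bigl(Bar_{\omega^\omega}(D_\alpha)\wedge\forall s\in D_\alpha[E(s)]\wedge\forall s[\forall n[E(s\ast\langle n\rangle)]\rightarrow E(s)]\bigr)\rightarrow E(\langle\,\rangle).\]

\subsubsection{Continuous choice, $\CC$:}
For each formula $R$, the closure of
\[\forall\alpha\exists\beta[R(\alpha,\beta)]\rightarrow\exists\varphi:\omega^\omega\rightarrow\omega^\omega\,\forall\alpha[R(\alpha,\varphi|\alpha)].\]
This implies the scheme of countable choice $\mathbf{AC}_{\omega,\omega^\omega}$. Up to notation, $\FIM$ is $\BIM+\CC+\BI$. It proves monotone bar induction, see \cite[${}^\ast$27.13]{kleenevesley}.

\subsubsection{Markov's Principle, $\MP$:}
\[\forall\alpha[\neg\neg\exists n[\alpha(n)\neq0]\rightarrow\exists n[\alpha(n)\neq0]].\]

\subsection{Realizability}
We need two facts about Kleene's realizability by functions, see \cite{kleene69}, \cite[Section 3.3]{troelstra} and \cite[Section 2]{dorais}.
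\begin{enumerate}[\upshape(R1)]
\item If $\BIM+\CC$ proves a sentence, then there is a program such that $\BIM$ proves that it computes a realizer of that sentence.
\item For almost negative $\varphi$, $\BIM$ proves that $\varphi$ holds if and only if it is realized. If it holds, a fixed program computes a realizer from the parameters.
\end{enumerate}
The next Lemma is essentially due to Kleene.

\begin{lemma}\label{L:real}
Let $\varphi$ be an almost negative sentence. If $\BIM+\CC+\MP\vdash\varphi$, then $\RCA\vdash\varphi$. If $\FIM+\MP\vdash\varphi$, then $\RCA+\BI\vdash\varphi$.
\end{lemma}

\begin{proof}
$\MP$ is almost negative, so the first statement follows from (R1) and (R2). For the second it suffices to realize $\BI$, arguing in $\RCA+\BI$.

Let realizers of the three hypotheses be given. By (R2), $D_\alpha$ is a bar. Use the recursion theorem to define a partial operation $s\mapsto\tau_s$, computable from these data. If $s\in D_\alpha$, then $\tau_s$ is the realizer of $E(s)$ supplied by the second hypothesis. If not, $\tau_s$ results from applying the realizer of the third hypothesis to $s$ and the sequence of all $\tau_{s\ast\langle n\rangle}$. Apply $\BI$ to the formula `$\tau_s$ is defined and realizes $E(s)$' and conclude that $\tau_{\langle\,\rangle}$ realizes $E(\langle\,\rangle)$.
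\end{proof}

\section{Forcing with $\mathbf{\Sigma}^0_1$ statements}\label{S:forcing}

We write $\rho\dn$ for $\exists n[\rho(n)\neq0]$ and $\rho+\sigma$ for the pointwise sum. Note that $(\rho+\sigma)\dn\leftrightarrow(\rho\dn\vee\sigma\dn)$.

For each formula $\varphi$ we define a formula $\rho\Vdash\varphi$. To the right of $\Vdash$, we read $\neg\varphi$ as $\varphi\rightarrow0=1$, and $\varphi\vee\psi$ as $\neg(\neg\varphi\wedge\neg\psi)$, and $\exists x$ as $\neg\forall x\neg$. The variable $x$ may be of either sort.
\begin{align*}
\rho\Vdash s=t\quad&:=\quad s=t\;\vee\;\rho\dn,\\
\rho\Vdash\varphi\wedge\psi\quad&:=\quad(\rho\Vdash\varphi)\wedge(\rho\Vdash\psi),\\
\rho\Vdash\forall x[\varphi]\quad&:=\quad\forall x[\rho\Vdash\varphi],\\
\rho\Vdash\varphi\rightarrow\psi\quad&:=\quad\forall\sigma[(\sigma\Vdash\varphi)\rightarrow(\rho+\sigma\Vdash\psi)].
\end{align*}
We write $\varphi^+$ for $\underline0\Vdash\varphi$. For a $\mathbf{\Pi}^1_1$ formula $H=\forall\gamma\exists n[A]$, we define
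\[H^\rho:=\forall\gamma\exists n[A\vee\rho(n)\neq0].\]

\begin{lemma}\label{L:forcing}
$\BIM_0$ proves each instance of the following.
\begin{enumerate}[\upshape(i)]
\item If $\rho\dn$, then $\rho\Vdash\varphi$. If $\rho\dn\rightarrow\sigma\dn$ and $\rho\Vdash\varphi$, then $\sigma\Vdash\varphi$.
\item For quantifier-free $A$: $(\rho\Vdash A)\leftrightarrow(A\vee\rho\dn)$.
\item If $\rho$ forces $\varphi_1,\ldots,\varphi_k$, and $\psi$ follows from these by classical logic, then $\rho\Vdash\psi$.
\item For quantifier-free $A$: $(\rho\Vdash\exists n[A])\leftrightarrow(\exists n[A]\vee\rho\dn)$. For $H$ in $\mathbf{\Pi}^1_1$: $(\rho\Vdash H)\leftrightarrow H^\rho$.
\item For positive $\varphi$: $\varphi\rightarrow(\rho\Vdash\varphi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Use induction on $\varphi$.

(ii) Quantifier-free formulas are decidable, so we may assume that $A$ does not contain $\vee$. Use induction on $A$. The case of a conjunction is distributivity. Assume $\rho\Vdash A\rightarrow B$. If $A$ fails, then $A\rightarrow B$ holds. If $A$ holds, take $\sigma=\underline0$ and obtain $B\vee\rho\dn$. Conversely, assume $(A\rightarrow B)\vee\rho\dn$ and $A\vee\sigma\dn$. Then $B\vee(\rho+\sigma)\dn$.

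(iii) Call $\sigma$ an \textit{extension} of $\rho$ if $\rho\dn\rightarrow\sigma\dn$. By (i), $\rho\Vdash\varphi\rightarrow\psi$ holds if and only if every extension of $\rho$ that forces $\varphi$ also forces $\psi$. Our clauses therefore are those of a Kripke model with constant domains, in which a node forcing $0=1$ forces everything. So the intuitionistic rules for $\wedge,\rightarrow,\forall$ and falsehood are sound. In this fragment one obtains classical logic by adding $\neg\neg A\rightarrow A$ for atomic $A$. These formulas, and the equality axioms, are forced by (ii).

(iv) The implication from right to left follows from (i)--(iii). Assume $\rho\Vdash\neg\forall n[\neg A(n)]$. Define $\sigma$ such that $\forall n[\sigma(n)\neq0\leftrightarrow A(n)]$. For each $n$, either $\neg A(n)$ or $\sigma\dn$. So $\sigma\Vdash\forall n[\neg A(n)]$. Conclude that $\rho+\sigma\Vdash0=1$, i.e. $\rho\dn\vee\exists n[A(n)]$. The statement on $H$ follows.

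(v) Use induction on $\varphi$, with (iii) for the cases $\vee$ and $\exists$.
\end{proof}

\begin{lemma}\label{L:sound}
Let $\Gamma\cup\{\varphi\}$ be a set of sentences.
\begin{enumerate}[\upshape(i)]
\item If $\T^c+\Gamma\vdash\varphi$, then $\T+\{P^+\mid P\in\Gamma\}\vdash\varphi^+$.
\item If $\varphi$ is a wide bar implication, then $\T\vdash\varphi^+\rightarrow\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma \ref{L:forcing}(iii), we only have to force the axioms of $\T$. The quantifier-free ones are forced by Lemma \ref{L:forcing}(ii).

Let $\rho$ force $\psi(0)$ and $\forall n[\psi(n)\rightarrow\psi(n+1)]$. Induction on the formula $\rho\Vdash\psi(n)$ shows that $\rho\Vdash\forall n[\psi(n)]$. If $\psi$ is $\mathbf{\Sigma}^0_1$, then so is this formula, by Lemma \ref{L:forcing}(iv).

Let $\rho$ force $\forall n\exists m[A(n,m)]$, with $A$ quantifier-free. Then $\forall n\exists m[A(n,m)\vee\rho(m)\neq0]$. Find $\gamma$ such that $\forall n[A(n,\gamma(n))\vee\rho(\gamma(n))\neq0]$. Then $\rho$ forces $\forall n[A(n,\gamma(n))]$, and therefore also $\exists\gamma\forall n[A(n,\gamma(n))]$.

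(ii) Let $\varphi$ be $\forall\alpha[H\rightarrow C]$ and assume $\varphi^+$ and $H(\alpha)$. By Lemma \ref{L:forcing}(v), $\underline0$ forces $H(\alpha)$. So it forces $C(\alpha)$, and $C(\alpha)$ holds by Lemma \ref{L:forcing}(iv).
\end{proof}

A set $\Gamma$ of sentences is \textit{self-forcing over $\T$} if $\T+\Gamma\vdash P^+$ for each $P$ in $\Gamma$. When no theory is mentioned, we mean $\BIM_0$. The empty set is self-forcing, and so is a union of self-forcing sets. By Lemma \ref{L:sound}(i), a sentence equivalent in $\BIM_0$ to a self-forcing one is self-forcing.

For a bar implication $P=\forall\alpha[H\rightarrow C]$, Lemma \ref{L:forcing}(iv) shows that
\begin{equation}\label{E:plus}
P^+\leftrightarrow\forall\alpha\forall\rho[H^\rho(\alpha)\rightarrow C^\rho(\alpha)].
\end{equation}
So the definition agrees with the one in the introduction. Note that $P^+$ is again a bar implication, and that it is equivalent to $P$ in $\RCA_0$.

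\begin{theorem}\label{T:cons}
If $\Gamma$ is self-forcing over $\T$, then $\T+\Gamma$ proves every wide bar implication that is provable in $\T^c+\Gamma$. If $\Gamma$ consists of bar implications, the converse holds too.
\end{theorem}

\begin{proof}
Use Lemma \ref{L:sound}. For the converse, consider $P^+$ for $P$ in $\Gamma$.
\end{proof}

\begin{corollary}
For all bar implications $P$ and $Q$, the sentence $P^+$ is self-forcing, and $\T^c\vdash P\rightarrow Q$ if and only if $\T\vdash P^+\rightarrow Q^+$.
\end{corollary}

\begin{proof}
Use Lemma \ref{L:sound}(i) and the classical equivalences $P\leftrightarrow P^+$ and $Q\leftrightarrow Q^+$.
\end{proof}

\section{Principles that force themselves}\label{S:self}

The last Corollary changes the principles under consideration. We now show that the usual principles need no change.

\begin{lemma}\label{L:self}
$\FT$, $\OI(2^\omega)$, $\OI(\omega^\omega)$ and the scheme $\BI$ are self-forcing.
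\end{lemma}

\begin{proof}
In each case we assume the principle, let $\rho$ force its hypotheses for a given $\alpha$, and show that $\rho$ forces its conclusion. Define
\[\alpha^\ast(s):=\alpha(s)+\rho(\lh(s)).\]
By Lemma \ref{L:forcing}(iv), $\gamma\in\mathcal G_{\alpha^\ast}$ if and only if $\rho\Vdash\gamma\in\mathcal G_\alpha$.

$\FT$. The set $D_{\alpha^\ast}$ is a bar in $2^\omega$. Use $\FT$ and find a bound $m$ for it. Either $\rho(n)\neq0$ for some $n\le m$, or $m$ is also a bound for $D_\alpha$. In both cases $\rho$ forces the conclusion.

$\OI(\mathcal X)$. Let $\gamma$ in $\mathcal X$ satisfy $L(\alpha^\ast,\gamma)$. Then $L^\rho(\alpha,\gamma)$, i.e. $\rho\Vdash L(\alpha,\gamma)$. As $\rho$ forces that $\mathcal G_\alpha$ is progressive, $\rho\Vdash\gamma\in\mathcal G_\alpha$, i.e. $\gamma\in\mathcal G_{\alpha^\ast}$. So $\mathcal G_{\alpha^\ast}$ is progressive and contains $\mathcal X$. Conclude that $\rho\Vdash\mathcal X\subseteq\mathcal G_\alpha$.

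$\BI$. The set $D_{\alpha^\ast}$ is a bar in $\omega^\omega$. Let $E^\ast(s)$ be the formula $\rho\Vdash E(s)$. If $s\in D_{\alpha^\ast}$, then $\rho\Vdash s\in D_\alpha$, and so $E^\ast(s)$. If $\forall n[E^\ast(s\ast\langle n\rangle)]$, then $\rho\Vdash\forall n[E(s\ast\langle n\rangle)]$, and so $E^\ast(s)$. Use $\BI$ and conclude $E^\ast(\langle\,\rangle)$.
\end{proof}

A bar implication $\forall\alpha[H(\alpha)\rightarrow C(\alpha)]$ is \textit{dense} if there are a quantifier-free formula $Adm(a)$ and a function term $\varepsilon_a$, with $a$ as their only free variable, such that $\RCA_0$ proves
\[Adm(\langle\,\rangle),\qquad H(\alpha)\rightarrow\forall n[Adm(\overline\alpha n)],\qquad Adm(a)\rightarrow\bigl(a\sqsubset\varepsilon_a\wedge H(\varepsilon_a)\bigr).\]
Roughly, every admissible finite piece of an object can be completed to an object satisfying the hypothesis. For instance, every finite linear order extends to a well-order. The condition does not mention $C$, and one may verify it classically.

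\begin{lemma}\label{L:dense}
Every dense bar implication is self-forcing.
\end{lemma}

\begin{proof}
Given $\alpha$ and $\rho$, call $k$ \textit{critical} if $\rho(k)\neq0$ or $\neg Adm(\overline\alpha(k+1))$. Define $\alpha^\ast(n):=\alpha(n)$ if no $k\le n$ is critical. Otherwise, define $\alpha^\ast(n):=\varepsilon_{\overline\alpha k}(n)$, where $k$ is the least critical number. Note that $\alpha^\ast$ is given by a term in $\alpha$ and $\rho$. We claim that $\RCA_0$ proves, for all $\alpha$ and $\rho$,
\[H^\rho(\alpha)\rightarrow H(\alpha^\ast)\qquad\text{and}\qquad\bigl(H^\rho(\alpha)\wedge C(\alpha^\ast)\bigr)\rightarrow C^\rho(\alpha).\]
Argue classically and assume $H^\rho(\alpha)$. If no number is critical, then $\rho=\underline0$ and $\alpha^\ast=\alpha$, and both implications are clear. Otherwise, let $k$ be the least critical number. Then $Adm(\overline\alpha k)$ and $\alpha^\ast=\varepsilon_{\overline\alpha k}$, so $H(\alpha^\ast)$. Moreover $\rho\dn$, because $\rho=\underline0$ would give $H(\alpha)$, and then no number would be critical. So $C^\rho(\alpha)$ holds. This proves the claim.

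The two claimed sentences are bar implications. By Theorem \ref{T:cons}, with $\Gamma$ empty, $\BIM_0$ proves them. Combine them with $H(\alpha^\ast)\rightarrow C(\alpha^\ast)$ and obtain the right-hand side of \eqref{E:plus}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(i)--(iii)]
Item (i) follows from Theorem \ref{T:cons}. In items (ii) and (iii), the first condition trivially implies the second, and the second implies the third by Lemma \ref{L:real}. The third implies the first by Theorem \ref{T:cons} and Lemma \ref{L:self}.
\end{proof}

\section{Almost-fans, approximate fans and Open Induction}\label{S:almfan}

\subsection{The principles}
We recall the definitions from \cite[Section 12]{fan}. A decidable set $D$ is \textit{almost-finite} if $\forall\zeta\in[\omega]^\omega\exists n[\zeta(n)\notin D]$. A spread-law $\beta$ is an \textit{almost-fan-law} if, for each $s$, the set $\{n\mid\beta(s\ast\langle n\rangle)=0\}$ is almost-finite. It is an \textit{explicit approximate-fan-law} if there exists $\gamma$ such that, for each $n$, $\beta$ admits at most $\gamma(n)$ sequences of length $n$.

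\subsubsection{The Almost-Fan Theorem, $\AlmFT$:}
If $\beta$ is an almost-fan-law, then every decidable thin bar in $\mathcal F_\beta$ consisting of sequences admitted by $\beta$ is almost-finite.

\subsubsection{The Approximate-Fan Theorem, $\AppFT$:}
The same, for explicit approximate-fan-laws.

\subsubsection{A contraposition of arithmetical comprehension, $\rACA$:}
We say that $\gamma$ \textit{errs about} $\alpha$ if
\[\exists n\exists m[\alpha(n,m)\neq0\wedge\forall k<\gamma(n)[\alpha(n,k)=0]].\]
The bar implication $\rACA$ says that, for all $\alpha$ and $\rho$,
\[\forall\gamma[\gamma\text{ errs about }\alpha\;\vee\;\rho\dn]\rightarrow\rho\dn.\]
Classically, it says that for each $\alpha$ some $\gamma$ does not err, so it is equivalent to $\mathsf{ACA}_0$.\footnote{It is a relative of the principle $\mathbf{EnDec?!}$ of \cite{oi}.}

\subsection{The equivalence}
The implication $\AppFT\rightarrow\OI(2^\omega)$ is proved for $\BIM$ in \cite{oi}. We include an argument that works in $\BIM_0$ and passes through $\rACA$.

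\begin{lemma}\label{L:down}
$\BIM_0$ proves:
\begin{enumerate}[\upshape(i)]
\item $\AlmFT\rightarrow\AppFT$,
\item $\AppFT\rightarrow\rACA$, and
\item $\rACA\rightarrow\OI(2^\omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) An explicit approximate-fan-law is an almost-fan-law.

(ii) Let $\alpha,\rho$ satisfy the hypothesis of $\rACA$. Call $m$ a \textit{witness} for $n$ if $\alpha(n,m)\neq0$. Let $\beta$ admit $s$ if and only if, for each $n<\lh(s)$, either $s(n)=0$ or $s(n)-1$ is the least witness for $n$. Then $\beta$ is a spread-law admitting at most $2^n$ sequences of length $n$.

Let $B$ be the set of admitted $s$ such that, for some $n,m<\lh(s)$,
\[\bigl(s(n)=0\wedge\alpha(n,m)\neq0\bigr)\;\vee\;\rho(m)\neq0.\]
An element $\gamma$ of $\mathcal F_\beta$ can err only at a number $n$ with $\gamma(n)=0$. So $B$ is a bar in $\mathcal F_\beta$, and $B^\circ$ is a decidable thin bar.

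For each $t$, define $\gamma_t$ in $\mathcal F_\beta$ as follows. If $n$ has a witness below $t$, and $m$ is the least one, then $\gamma_t(n):=m+1$. Otherwise, $\gamma_t(n):=0$. Let $d(t)$ be the initial part of $\gamma_t$ that belongs to $B^\circ$. Suppose $d(t)\le t$. Then $\lh(d(t))\le t$, so the first displayed alternative is impossible for $d(t)$, and $\rho\dn$.

Define $\zeta$ in $[\omega]^\omega$ by $\zeta(0):=d(0)$ and $\zeta(j+1):=\max\bigl(d(\zeta(j)),\zeta(j)+1\bigr)$. By $\AppFT$, some value of $\zeta$ is not in $B^\circ$. It must be a value $\zeta(j+1)$ different from $d(\zeta(j))$. Conclude that $d(\zeta(j))\le\zeta(j)$ and $\rho\dn$.

(iii) Let $\mathcal G_\beta$ be progressive. Call $s$ in $2^{<\omega}$ \textit{secured at} $m$ if, for every $t$ in $2^m$, $s\ast t$ has an initial part in $D_\beta$. Call it \textit{secured} if it is secured at some $m$. If $s\ast\langle0\rangle$ and $s\ast\langle1\rangle$ are secured, so is $s$. Define $\alpha$ such that $\alpha(s,m)\neq0$ if and only if $s$ is secured at $m$, and define $\rho(m):=\alpha(\langle\,\rangle,m)$.

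Let $\gamma$ be given. Let $S$ be the decidable set of all $s$ that are secured at some $k<\gamma(s)$. Define $\delta$ in $2^\omega$ such that $\delta(n)=1\leftrightarrow\overline\delta n\ast\langle0\rangle\in S$. Every element of $2^\omega$ to the left of $\delta$ has an initial part in $S$ and so belongs to $\mathcal G_\beta$. Conclude that $\delta\in\mathcal G_\beta$, and find $n$ such that $\overline\delta n$ is secured.

If $\overline\delta n\notin S$, then $\gamma$ errs about $\alpha$. Otherwise, let $k$ be least such that $\overline\delta k\in S$. If $k=0$, then $\rho\dn$. If $k=j+1$, then $\delta(j)=1$, and both immediate successors of $\overline\delta j$ are in $S$. So $\overline\delta j$ is secured but not in $S$, and $\gamma$ errs about $\alpha$.

By $\rACA$, $\rho\dn$. So $\langle\,\rangle$ is secured and $2^\omega\subseteq\mathcal G_\beta$.
\end{proof}

\begin{lemma}\label{L:up}
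$\BIM_0\vdash\OI(2^\omega)\rightarrow\AlmFT$.
\end{lemma}

\begin{proof}
We first check that $\AlmFT$ is equivalent to a bar implication. Its conclusion is $\mathbf{\Pi}^1_1$, and so are its hypotheses, except for $Bar_{\mathcal F_\beta}(D_\alpha)$. For a spread-law $\beta$, we may replace this hypothesis by
\[\forall\gamma\exists n[\beta(\overline\gamma n)\neq0\vee\alpha(\overline\gamma n)\neq0].\]
Clearly, this formula implies the hypothesis. For the converse, assume $\beta(\langle\,\rangle)=0$ and let $\gamma$ be given. Define $\gamma^\ast$ in $\mathcal F_\beta$ by taking $\gamma^\ast(n):=\gamma(n)$ if this continuation of $\overline{\gamma^\ast}n$ is admitted, and the least admitted continuation if not. Find $n$ such that $\overline{\gamma^\ast}n\in D_\alpha$. Either $\overline\gamma n=\overline{\gamma^\ast}n$, or some initial part of $\gamma$ is not admitted.

By Theorem \ref{T:cons} and Lemma \ref{L:self}, we may now argue classically. For each $\alpha$, the closed set
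\[\{\gamma\in2^\omega\mid\forall n\forall m[\alpha(n,m)\neq0\rightarrow\gamma(n)=1]\}\]
has a leftmost point, and this is the characteristic function of $\{n\mid\exists m[\alpha(n,m)\neq0]\}$. So $\mathsf{ACA}_0$ holds, and with it K\"onig's Lemma for finitely branching trees, see \cite[Theorem III.7.2]{simpson}.

Let $\beta$ and $D_\alpha$ be as in $\AlmFT$. The admitted sequences without an initial part in $D_\alpha$ form a finitely branching tree with no infinite path. This tree is finite. As $D_\alpha$ is thin, each of its nonempty elements is an admitted immediate successor of a node of the tree. So $D_\alpha$ is finite, and therefore almost-finite.
\end{proof}

\begin{theorem}\label{T:almfan}
$\BIM_0$ proves that $\AlmFT$, $\AppFT$, $\rACA$ and $\OI(2^\omega)$ are equivalent. All four are self-forcing.
\end{theorem}

\begin{proof}
Use Lemmas \ref{L:down}, \ref{L:up} and \ref{L:self}.
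\end{proof}

By \cite{oi}, $\OI(2^\omega)$ is equivalent in $\BIM$ to a contraposition of the monotone convergence theorem, and $\AppFT$ to contrapositions of the Bolzano--Weierstrass Theorem and of Ascoli's Lemma. These statements are thus all equivalent in $\BIM$.

\section{The five classical systems}\label{S:five}

\subsection{More bar implications}
A set $A$ of increasing finite sequences is \textit{almost full} if every $\zeta$ in $[\omega]^\omega$ has a finite subsequence in $A$. All sets and orders in the following statements are decidable.

\subsubsection{The Intuitionistic Ramsey Theorem, $\IRT(k)$:}
If $A_0,A_1\subseteq[\omega]^k$ are almost full, then so is $A_0\cap A_1$. This formulation is due to Veldman and M.~Bezem \cite{veldmanbezem}.

\subsubsection{The Clopen Ramsey Theorem, $\CRT$:}
Let $B,A_0,A_1$ be sets of nonempty increasing finite sequences. If $B$ is a bar in $[\omega]^\omega$, and $B^\circ\cap A_0$ and $B^\circ\cap A_1$ are almost full, then so is $B^\circ\cap A_0\cap A_1$.\footnote{Veldman has derived a theorem of this kind from Brouwer's Thesis on bars, see \cite{applications}.}

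\subsubsection{Higman's Lemma, $\mathbf{HIG}$:}
If $\preceq$ is a quasi-order on $\omega$ such that $\forall\gamma\exists j\exists i<j[\gamma(i)\preceq\gamma(j)]$, then the induced embeddability relation on finite sequences has the same property.

\subsubsection{Two well-ordering principles, $\mathbf{WOP}_\omega$ and $\mathbf{WOP}_\varphi$:}
A linear order is a \textit{well-order} if every sequence in it fails to descend at some step. $\mathbf{WOP}_\omega$ says that, for each well-order $X$ on $\omega$, the term order $\omega^X$ is a well-order. $\mathbf{WOP}_\varphi$ says the same of the Veblen term order $\varphi(X,0)$. See \cite{marconemontalban} for these orders, which are primitive recursive in $X$.

\begin{lemma}\label{L:examples}
$\IRT(k)$ for $k>0$, $\CRT$, $\mathbf{HIG}$, $\mathbf{WOP}_\omega$ and $\mathbf{WOP}_\varphi$ are equivalent in $\BIM_0$ to dense bar implications, and so are self-forcing.
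\end{lemma}

\begin{proof}
For $\IRT(k)$ and $\CRT$, let $\alpha(n)$ tell which increasing sequences with last entry $n$ belong to which of the given sets. Read every number as such a code, and let $Adm(a)$ always hold. Let $\varepsilon_a$ continue $a$ by putting all sequences with last entry at least $\lh(a)$ into all the sets. Then the hypotheses hold. For $\CRT$, note that $\langle n\rangle\in B^\circ\cap A_0\cap A_1$ for all $n\ge\lh(a)$.

For the other three, let $\alpha(n)$ tell how $n$ compares with the smaller numbers. Let $Adm(a)$ say that $a$ codes a quasi-order, respectively a linear order, on the numbers below $\lh(a)$. Let $\varepsilon_a$ put the remaining numbers on top, in their natural order.

Now use Lemma \ref{L:dense}.
\end{proof}

\subsection{The classical facts}\label{SS:facts}
The following equivalences hold in $\RCA_0$.
\begin{enumerate}[\upshape(a)]
\item $\mathsf{ACA}_0$ is equivalent to Ramsey's Theorem for two-colourings of $[\omega]^k$, for each $k\ge3$, and to $\mathbf{HIG}$, see \cite[Sections III.7 and X.3]{simpson}. It is also equivalent to $\mathbf{WOP}_\omega$, a result of J.-Y.~Girard and J.~Hirst, see \cite{marconemontalban}.
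\item $\mathsf{ATR}_0$ is equivalent to the existence of homogeneous sequences for clopen two-colourings of $[\omega]^\omega$, see \cite[Theorem V.9.7]{simpson}. It is also equivalent to $\mathbf{WOP}_\varphi$, a result of H.~Friedman, see \cite{marconemontalban}.
\item $\Pi^1_1$-$\mathsf{CA}_0$ is equivalent to the existence of a leftmost path in every tree that has a path, see \cite{marcone}, and so to $\OI(\omega^\omega)$.
\end{enumerate}

Classically, $\IRT(k)$ and $\CRT$ are equivalent to the Ramsey theorems in (a) and (b). Given a colouring, take for $A_0,A_1$ the sets of finite sequences that determine the two colours, and for $B$ their union. As $A_0$ and $A_1$ are disjoint, one of the two hypotheses of almost-fullness fails, and this yields a homogeneous sequence. Conversely, given $\zeta$, colour its subsequences according to whether their initial part in $[\omega]^k$, respectively in $B^\circ$, belongs to $A_0$. On a homogeneous subsequence the answer must be `yes'. Then apply the hypothesis on $A_1$ to this subsequence.

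\subsection{The intuitionistic counterparts}

\begin{theorem}\label{T:five}\hfill
\begin{enumerate}[\upshape(i)]
\item In $\BIM_0$, each of $\mathbf{HIG}$, $\mathbf{WOP}_\omega$ and $\IRT(k)$, for $k\ge3$, is equivalent to $\OI(2^\omega)$.\footnote{The equivalence of $\IRT(3)$ and $\AppFT$ in $\BIM$ is proved in \cite{oi}.}
\item In $\BIM_0$, $\CRT$ is equivalent to $\mathbf{WOP}_\varphi$.
\item The two theories in each row prove the same wide bar implications:
\[\begin{array}{l@{\qquad}l}
\BIM_0&\RCA_0\\
\BIM_0+\FT&\mathsf{WKL}_0\\
\BIM_0+\OI(2^\omega)&\mathsf{ACA}_0\\
\BIM_0+\CRT&\mathsf{ATR}_0\\
\BIM_0+\OI(\omega^\omega)&\Pi^1_1\text{-}\mathsf{CA}_0.
\end{array}\]
\item $\BIM+\BI\vdash\CRT$, but $\FIM+\MP\nvdash\OI(\omega^\omega)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i), (ii). By Theorem \ref{T:almfan}, we may replace $\OI(2^\omega)$ by $\rACA$. All the statements then are self-forcing bar implications, and the equivalences hold in $\RCA_0$. Apply Theorem \ref{T:main}(i) in both directions.

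(iii) Each theory on the right results from the one on the left by adding classical logic. Use Theorem \ref{T:cons} and Lemmas \ref{L:self} and \ref{L:examples}.

(iv) $\RCA+\BI$ is the classical theory of bar induction. It includes $\mathsf{ATR}_0$, and $\Pi^1_1$-$\mathsf{CA}_0$ proves its consistency, see \cite[Section VII.2]{simpson}. The first claim follows by Theorem \ref{T:main}(iii). If $\FIM+\MP$ proved $\OI(\omega^\omega)$, then so would $\RCA+\BI$, by Lemma \ref{L:real}, and this theory would prove its own consistency.
\end{proof}

\section{Intuitionistic set theory and $\omega$-models}\label{S:izf}

Constructive reverse mathematics is often done informally, and its independence results are then proved for the intuitionistic set theory $\IZF$, with or without dependent choice $\mathbf{DC}$. We show that this corresponds to the classical study of $\omega$-models. An $\omega$-model of $\RCA$ is given by a \textit{Turing ideal}: a nonempty subset of $\omega^\omega$ closed under pairing and relative computability.

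\subsection{From $\omega$-models to proofs}
We argue in $\IZF$. For $U\subseteq\omega^\omega$, define
\[U^\perp:=\{\sigma\mid\forall\rho\in U[(\rho+\sigma)\dn]\},\]
and let $\mathbb B$ be the set of all $U$ such that $U=U^{\perp\perp}$. These are exactly the sets of the form $W^\perp$.

\begin{lemma}\label{L:boolean}
$\IZF$ proves that $(\mathbb B,\subseteq)$ is a complete Boolean algebra. Its meets are intersections, its least element is $\{\rho\mid\rho\dn\}$, and its implication is
\[U\Rightarrow V=\{\rho\mid\forall\sigma\in U[\rho+\sigma\in V]\}.\]
An element is the greatest one if and only if it contains $\underline0$.
\end{lemma}

\begin{proof}
The sets $W^\perp$ are closed under arbitrary intersections, and the least one is $(\omega^\omega)^\perp=\{\rho\mid\rho\dn\}$. If such a set contains $\rho$, and $\rho\dn\rightarrow\sigma\dn$, then it contains $\sigma$. This proves the last claim.

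The displayed set equals $\{\sigma+\tau\mid\sigma\in U,\ \tau\in V^\perp\}^\perp$, so it is in $\mathbb B$. Let $W$ in $\mathbb B$ be given. If $\rho\in W$ and $\sigma\in U$, then $\rho+\sigma\in W\cap U$. So $W\cap U\subseteq V$ implies $W\subseteq(U\Rightarrow V)$. For the converse, take $\sigma=\rho$. Conclude that $\mathbb B$ is a complete Heyting algebra. The negation of $U$ is $U^\perp$, so $\mathbb B$ is Boolean.
\end{proof}

\begin{lemma}\label{L:toizf}
Let $P$ be self-forcing and let $Q$ be a wide bar implication. If $\mathsf{ZFC}$ proves that every countable Turing ideal satisfies $P\rightarrow Q$, then $\IZF\vdash P\rightarrow Q$.
\end{lemma}

\begin{proof}
First note that $\mathsf{ZF}$ proves that \textit{every} Turing ideal satisfies $P\rightarrow Q$. Indeed, a counterexample would be countable in a generic extension. If $x$ enumerates it there, it is a countable counterexample in $L[x]$, where $\mathsf{ZFC}$ holds.

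Now argue in $\IZF+P$. R.J.~Grayson \cite{grayson} showed, within $\IZF$, that the axioms of $\IZF$ have value $1$ in the universe $V^{\mathbb H}$ built on a complete Heyting algebra $\mathbb H$, and that the standard name $\check\omega$ denotes the natural numbers there. As $\mathbb B$ is Boolean, every theorem of $\mathsf{ZF}$ has value $1$ in $V^{\mathbb B}$.

Let $M$ be the standard name of $\omega^\omega$. We claim that, for each formula $\varphi$ of $\BIM$, with standard names as parameters,
\[\text{the value of `$(\check\omega,M)\models\varphi$' is }\{\rho\mid\rho\Vdash\varphi\}.\]
Terms are evaluated by finite computations, which standard names preserve. So a true equation has value $1$ and a false one has value $0$, as claimed. Universal quantifiers bounded by $\check\omega$ and $M$ are interpreted as meets indexed by $\omega$ and $\omega^\omega$. By Lemma \ref{L:boolean}, the cases $\wedge,\forall,\rightarrow$ therefore are the clauses defining $\Vdash$. In a Boolean algebra, $\vee$ and $\exists$ reduce to these.

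The closure conditions for a Turing ideal are theorems of $\BIM$, so they are forced by Lemma \ref{L:sound}(i). As $P$ is self-forcing, $P^+$ holds. So, with value $1$, $M$ is a Turing ideal satisfying $P$, and hence also $Q$. Conclude $Q^+$ and, by Lemma \ref{L:sound}(ii), $Q$.
\end{proof}

\subsection{From proofs to $\omega$-models}
For this direction we use the familiar realizability models, compare \cite{rathjen}. For every partial combinatory algebra $\mathcal A$, the universe $V(\mathcal A)$ of D.C.~McCarty \cite{mccarty} satisfies $\IZF$, and it satisfies $\mathbf{DC}$ if the background does, see \cite{dihoumrathjen}. In $V(\mathcal A)$, the set $\omega$ has a name whose elements are the names of the natural numbers, each labelled by its numeral. The set $\omega^\omega$ has a name whose elements are the names of the functions representable in $\mathcal A$, each labelled by its representatives, see \cite{swan}. Quantifiers bounded by a name are realized by operating on the labels.

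\begin{lemma}\label{L:fromizf}
If $\IZF+\mathbf{DC}$ proves an almost negative sentence, then $\mathsf{ZFC}$ proves that it holds in every Turing ideal.
\end{lemma}

\begin{proof}
A Turing ideal $M$ is closed under Kleene's partial application $\alpha|\beta$, and so is a partial combinatory algebra. The representable functions are the elements of $M$, and one passes computably from a function to a representative and back. So, in $V(M)$, the connectives and the quantifiers over $\omega$ and $\omega^\omega$ obey Kleene's clauses, read in $M$, up to computable translations of realizers. An equation is realized if and only if it is true. Apply (R2) in $M$, and conclude that an almost negative sentence is realized in $V(M)$ if and only if it holds in $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(iv)]
Use Lemmas \ref{L:toizf} and \ref{L:fromizf}.
\end{proof}

So a computability-theoretic reduction between two of our principles yields a constructive proof, whatever part of $\mathsf{ZFC}$ was used to verify it. Separations carry over as well. For instance, J.~Liu \cite{liu} built a Turing ideal satisfying Ramsey's Theorem for pairs but not Weak K\"onig's Lemma. Conclude that $\IZF+\mathbf{DC}$, if consistent, does not prove $\IRT(2)\rightarrow\FT$.

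\section{Strong negations}\label{S:strong}

Most equivalences in \cite{fan} come in pairs: if $P$ is equivalent to $\FT$, then the strong negation of $P$ is equivalent to Kleene's Alternative. We determine when this happens.

Let $P$ be the bar implication $\forall\alpha[H(\alpha)\rightarrow\forall\delta\exists n[B(\alpha,\delta,n)]]$. A \textit{counterexample} to $P$ is a pair $(\alpha,\delta)$, coded as one sequence, such that $H(\alpha)$ and $\forall n[\neg B(\alpha,\delta,n)]$. This is a $\mathbf{\Pi}^1_1$ condition. The \textit{strong negation} $\neg!P$ says that a counterexample exists. Note that $\neg!\FT$ is Kleene's Alternative.

\begin{theorem}\label{T:strong}
For bar implications $P$ and $Q$, the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $\BIM\vdash\neg!Q\rightarrow\neg!P$.
\item There is an oracle program $\Phi$ such that $\RCA$ proves: for every counterexample $\varepsilon$ to $Q$, the function $\Phi^\varepsilon$ is total and is a counterexample to $P$.
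\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii). By (R2), one computes from $\varepsilon$ a realizer of $\neg!Q$. By (R1), one computes from this a realizer of $\neg!P$. Its witness is a counterexample to $P$, again by (R2).

(ii) $\Rightarrow$ (i). Consider the following two sentences. If $\varepsilon$ is a counterexample to $Q$, then each computation $\Phi^\varepsilon(n)$ halts. If $\varepsilon$ is a counterexample to $Q$ and each computation $\Phi^\varepsilon(n)$ halts with value $\eta(n)$, then $\eta$ is a counterexample to $P$. Both are bar implications, so $\BIM$ proves them, by Theorem \ref{T:cons}. Quantifier-free choice provides $\eta$.
\end{proof}

\begin{corollary}
For each $k\ge2$, $\BIM$ proves $\neg!\IRT(k)\rightarrow\neg!\IRT(k+1)$, but not the converse. So the equivalent principles $\IRT(3),\IRT(4),\ldots$ have pairwise inequivalent strong negations.
\end{corollary}

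\begin{proof}
For the implication, add a dummy last coordinate.

Let $M$ be the ideal of functions computable in $\emptyset^{(k)}$. C.G.~Jockusch \cite{jockusch} proved that some computable two-colouring of $[\omega]^{k+1}$ has no infinite homogeneous $\Sigma^0_{k+1}$ set. Its colour classes give a computable counterexample to $\IRT(k+1)$ in $M$. If the converse were provable, Theorem \ref{T:strong} would give a computable counterexample $A_0,A_1,\zeta$ to $\IRT(k)$ in $M$.

Colour the subsequences of $\zeta$ of length $k$ by membership in $A_0$. By \cite{jockusch}, every computable two-colouring of $[\omega]^k$ has an infinite homogeneous $\Pi^0_k$ set. So $\zeta$ has a homogeneous subsequence in $M$. It avoids $A_0$ or $A_1$, although both are almost full in $M$. Contradiction.
\end{proof}

\section{A statement that does not transfer}\label{S:limit}

A set $D$ is \textit{finite} if $\exists n\forall m\ge n[m\notin D]$. Let $\mathbf{AF}$ be the statement that every almost-finite decidable set is not-not-finite. In \cite[Section 12]{fan}, $\mathbf{AF}$ is derived from bar induction, and it is asked whether this can be avoided.

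$\mathbf{AF}$ is classically trivial. It says that the two hypotheses `$D$ is almost-finite' and $\forall n\neg\neg\exists m\ge n[m\in D]$ lead to $0=1$. Only the double negation keeps it from being a bar implication.

Let $\mathbf{\Delta}^0_1$-$\mathbf{BI}$ be the sentence
\[\forall\alpha[\bigl(Bar_{\omega^\omega}(D_\alpha)\wedge\forall s[s\in D_\alpha\leftrightarrow\forall n[s\ast\langle n\rangle\in D_\alpha]]\bigr)\rightarrow\langle\,\rangle\in D_\alpha].\]

\begin{lemma}\label{L:af}
$\BIM\vdash\mathbf{AF}\leftrightarrow\mathbf{\Delta}^0_1$-$\mathbf{BI}$.
\end{lemma}

\begin{proof}
Assume $\mathbf{\Delta}^0_1$-$\mathbf{BI}$. Suppose $D$ is almost-finite and not finite. As in \cite{fan}, consider the set $B$ of finite sequences that are not increasing or have an entry outside $D$. It is a decidable bar, closed under extensions. If $s\notin B$ and $\forall n[s\ast\langle n\rangle\in B]$, then $D$ is finite. So $\forall n[s\ast\langle n\rangle\in B]$ implies $s\in B$. Conclude that $\langle\,\rangle\in B$. Contradiction.

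Assume $\mathbf{AF}$. Let $D=D_\alpha$ satisfy the hypotheses of $\mathbf{\Delta}^0_1$-$\mathbf{BI}$, and suppose $\langle\,\rangle\notin D$. We search for a path avoiding $D$. Define $(s_0,n_0):=(\langle\,\rangle,0)$. If $s_t\ast\langle n_t\rangle\notin D$, call $t$ a \textit{step} and define $(s_{t+1},n_{t+1}):=(s_t\ast\langle n_t\rangle,0)$. Otherwise, define $(s_{t+1},n_{t+1}):=(s_t,n_t+1)$. For all $t$, we have $s_t\notin D$ and $\forall n<n_t[s_t\ast\langle n\rangle\in D]$.

If there were no steps from $t$ on, then $\forall n[s_t\ast\langle n\rangle\in D]$ and $s_t\in D$. So the set of steps is not finite.

Let $\zeta$ in $[\omega]^\omega$ be given. Define $\gamma(k):=s_{\zeta(k)+1}(k)$ and find $n$ such that $\overline\gamma n\in D$. Note that $n>0$. If $\zeta(0),\ldots,\zeta(n-1)$ were all steps, then $\overline\gamma n\sqsubseteq s_{\zeta(n-1)+1}$, and the latter sequence would be in $D$. So one of them is not a step.

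The set of steps is thus almost-finite and not finite, against $\mathbf{AF}$. As $D$ is decidable, $\langle\,\rangle\in D$.
\end{proof}

M.P.~Fourman and J.M.E.~Hyland \cite{fourmanhyland} showed that bar induction may fail in a topological model. We use such a model, and argue classically about it.

\begin{theorem}\label{T:limit}
$\mathbf{AF}$ is not provable from $\BIM+\mathbf{AC}_{\omega,\omega^\omega}$ together with all classically true wide bar implications. In particular, it does not follow from $\AlmFT$ or $\CRT$.
\end{theorem}

\begin{proof}
Let $X$ be the subspace of $2^\omega$ consisting of the sequences that are eventually zero. Truth values $\|\varphi\|$ are open subsets of $X$. Number variables range over $\omega$, and function variables over the continuous maps $f:X\rightarrow\omega^\omega$. Terms are evaluated pointwise, and the value of an equation is the clopen set where it holds. The defining axioms and induction are valid.

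We check $\mathbf{AC}_{\omega,\omega^\omega}$, which implies quantifier-free choice. The clopen sets form a basis. Let $U$ be a clopen subset of $\|\forall n\exists\gamma[R(n,\gamma)]\|$. As $X$ is countable, we may, for each $n$, partition $U$ into clopen sets, each contained in some $\|R(n,f)\|$. Glue these maps, and use $\underline0$ outside $U$. We obtain a continuous $f_n$ such that $U\subseteq\|R(n,f_n)\|$. The maps $f_n$ combine into the required continuous map.

If $H$ is positive and $x\in\|H(f)\|$, then $H(f(x))$ is true. This follows by induction on $H$, using constant maps for the universal function quantifier. If $C$ is $\mathbf{\Pi}^1_1$ and $C(f(x))$ is true for all $x$ in an open set $U$, then $U\subseteq\|C(f)\|$, because $\mathbf{\Sigma}^0_1$ formulas are evaluated pointwise. So every true wide bar implication is valid.

Let $\iota:X\rightarrow\omega^\omega$ be the inclusion. The $\mathbf{\Pi}^1_1$ formula `$D_\iota$ is almost-finite' is true at every point, so its value is $X$. For each $n$, the set $\{x\in X\mid\forall m\ge n[x(m)=0]\}$ has empty interior in $X$. So `$D_\iota$ is finite' has value $\emptyset$, and so has its double negation.
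\end{proof}

In \cite[Section 12]{oi}, $\MP$ is used to derive from Open Induction both $\AppFT$ and bar induction for enumerable sets. Theorem \ref{T:almfan} removes $\MP$ from the first derivation. By Lemma \ref{L:af} and Theorem \ref{T:limit}, it cannot be removed from the second.

\section{Notation and conventions}\label{S:notation}

\subsection{Sequences}
Finite sequences are coded by numbers, in such a way that $\lh(s)\le s$. We let $s(k)=0$ for $k\ge\lh(s)$. Concatenation is $\ast$. The initial parts of length $n$ of $s$ and $\gamma$ are $\overline sn$ and $\overline\gamma n$. We write $s\sqsubseteq t$ and $s\sqsubset\gamma$ for `is an initial part of'.

$2^m$ and $[\omega]^m$ are the sets of binary and of strictly increasing sequences of length $m$, and $2^\omega$ and $[\omega]^\omega$ are their infinite analogues. The zero sequence is $\underline0$. The value at $\alpha$ of the continuous function coded by $\varphi$ is $\varphi|\alpha$.

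\subsection{Bars}
$D_\alpha:=\{n\mid\alpha(n)\neq0\}$ and $\mathcal G_\alpha:=\{\gamma\mid\exists n[\overline\gamma n\in D_\alpha]\}$. A set of numbers is \textit{decidable} if it is of the form $D_\alpha$.

$B$ is a \textit{bar in} $\mathcal X$, $Bar_{\mathcal X}(B)$, if $\forall\gamma\in\mathcal X\exists n[\overline\gamma n\in B]$. We let $B^\circ$ be the set of elements of $B$ with no proper initial part in $B$. The set $B$ is \textit{thin} if $B=B^\circ$.

\subsection{Spreads}
$\beta$ \textit{admits} $s$ if $\beta(s)=0$. It is a \textit{spread-law} if $\forall s[\beta(s)=0\leftrightarrow\exists n[\beta(s\ast\langle n\rangle)=0]]$. We define $\mathcal F_\beta:=\{\gamma\mid\forall n[\beta(\overline\gamma n)=0]\}$.

\begin{thebibliography}{99}
\bibitem{avigad} J.~Avigad, Interpreting classical theories in constructive ones, \textit{J. Symbolic Logic} 65(2000)1785--1812.
\bibitem{coquandhofmann} T.~Coquand and M.~Hofmann, A new method for establishing conservativity of classical systems over their intuitionistic version, \textit{Math. Structures Comput. Sci.} 9(1999)323--333.
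\bibitem{dihoumrathjen} E.~Dihoum and M.~Rathjen, Preservation of choice principles under realizability, \textit{Logic J. IGPL} 27(2019)746--765.
\bibitem{dorais} F.G.~Dorais, Classical consequences of continuous choice principles from intuitionistic analysis, \textit{Notre Dame J. Formal Logic} 55(2014)25--39.
\bibitem{fourmanhyland} M.P.~Fourman and J.M.E.~Hyland, Sheaf models for analysis, in: \textit{Applications of Sheaves}, Lecture Notes in Math. 753, Springer, 1979, pp.~280--301.
\bibitem{friedman} H.~Friedman, Classically and intuitionistically provably recursive functions, in: \textit{Higher Set Theory}, Lecture Notes in Math. 669, Springer, 1978, pp.~21--27.
\bibitem{grayson} R.J.~Grayson, Heyting-valued models for intuitionistic set theory, in: \textit{Applications of Sheaves}, Lecture Notes in Math. 753, Springer, 1979, pp.~402--414.
\bibitem{jockusch} C.G.~Jockusch, Ramsey's theorem and recursion theory, \textit{J. Symbolic Logic} 37(1972)268--280.
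\bibitem{kleene69} S.C.~Kleene, \textit{Formalized Recursive Functionals and Formalized Realizability}, Memoirs Amer. Math. Soc. 89, 1969.
\bibitem{kleenevesley} S.C.~Kleene and R.E.~Vesley, \textit{The Foundations of Intuitionistic Mathematics}, North-Holland, 1965.
\bibitem{liu} J.~Liu, $\mathsf{RT}^2_2$ does not imply $\mathsf{WKL}_0$, \textit{J. Symbolic Logic} 77(2012)609--620.
\bibitem{marcone} A.~Marcone, On the logical strength of Nash-Williams' theorem on transfinite sequences, in: \textit{Logic: from Foundations to Applications}, Oxford University Press, 1996, pp.~327--351.
\bibitem{marconemontalban} A.~Marcone and A.~Montalb\'an, The Veblen functions for computability theorists, \textit{J. Symbolic Logic} 76(2011)575--602.
\bibitem{mccarty} D.C.~McCarty, Realizability and recursive set theory, \textit{Ann. Pure Appl. Logic} 32(1986)153--183.
\bibitem{calibrating} J.R.~Moschovakis, Calibrating the negative interpretation, arXiv 2101.10313.
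\bibitem{solovay} J.R.~Moschovakis, Solovay's relative consistency proof for FIM and BI, \textit{Notre Dame J. Formal Logic} 62(2021).
\bibitem{nemotosato} T.~Nemoto and K.~Sato, A marriage of Brouwer's intuitionism and Hilbert's finitism I: Arithmetic, \textit{J. Symbolic Logic} 87(2022)437--497.
\bibitem{rathjen} M.~Rathjen, Constructive set theory and Brouwerian principles, \textit{J. Universal Comput. Sci.} 11(2005)2008--2033.
\bibitem{simpson} S.G.~Simpson, \textit{Subsystems of Second Order Arithmetic}, second edition, Cambridge University Press, 2009.
\bibitem{swan} A.W.~Swan, CZF does not have the existence property, \textit{Ann. Pure Appl. Logic} 165(2014)1115--1147.
\bibitem{troelstra} A.S.~Troelstra (ed.), \textit{Metamathematical Investigation of Intuitionistic Arithmetic and Analysis}, Lecture Notes in Math. 344, Springer, 1973.
\bibitem{vafeiadou} G.~Vafeiadou, A comparison of minimal systems for constructive analysis, arXiv 1808.00383.
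\bibitem{applications} W.~Veldman, Some applications of Brouwer's Thesis on Bars, in: \textit{One Hundred Years of Intuitionism (1907--2007)}, Birkh\"auser, 2008, pp.~326--340.
\bibitem{fan} W.~Veldman, The Fan Theorem, its strong negation, and the determinacy of games, arXiv 1311.6988.
\bibitem{oi} W.~Veldman, The Principle of Open Induction on $[0,1]$ and the Approximate-Fan Theorem, arXiv 1408.2493.
\bibitem{veldmanbezem} W.~Veldman and M.~Bezem, Ramsey's theorem and the pigeonhole principle in intuitionistic mathematics, \textit{J. London Math. Soc.} 47(1993)193--211.
\end{thebibliography}
\end{document}
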